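\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\bE}{{\mathbb E}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\qed}{\quad\hbox{\vrule width 4pt height 6pt depth 1.5pt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Regularity of Gaussian Processes on Dirichlet spaces: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Z_x)_{x\in M}$ be a centered Gaussian process on a compact metric space with Dirichlet structure,
whose covariance $K$ commutes with the generator $A$ of that structure.
Kerkyacharian, Ogawa, Petrushev and Picard showed that Besov smoothness $s$ of $K$ gives Besov smoothness
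of every order below $s/2$ to the paths, and that smoothness $\alpha$ of the paths gives smoothness $2\alpha$ to $K$.
We give a short proof of their theorem, for all orders of smoothness, by computing the variance of $(I-e^{-tA})^mZ$.
It uses only the Markov property and an upper bound for the heat kernel.
It also shows that commutation is needed only in the converse.
\end{abstract}

\noindent
{\textit{Heat semi-group, Gaussian processes, Besov spaces.}}\\
{\textit{MSC 60G15, 60G17, 46E35, 58J35}}

\section{Introduction}

The law of a centered Gaussian process is determined by its covariance, so the smoothness of the paths
should be readable from the covariance as well. This matters whenever such a process serves as a model for an
unknown function, as in statistics and machine learning.
For H\"older exponents below one on an interval the answer is Kolmogorov's criterion,
which for Gaussian processes is essentially also necessary \cite{ASVY}.
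Higher orders of smoothness on Euclidean domains and manifolds are treated in \cite{AL}, \cite{DPDH}.

On a general metric space there are no derivatives, but a Dirichlet structure provides
Besov spaces of every order \cite{CKP}.
In this framework Kerkyacharian, Ogawa, Petrushev and Picard \cite{KOPP} proved that the paths
are, up to an arbitrarily small loss, half as smooth as the covariance,
provided the covariance operator commutes with the generator.
Theirs is the only proof we know in this generality.
It expands the process in a common eigenbasis of the two operators,
describes the Besov norm of the covariance spectrally by Littlewood-Paley theory,
and passes to $\delta$-nets by a sampling theorem.
It then applies Pisier's maximal inequality in one direction and the Borell-Ibragimov-Sudakov-Tsirelson theorem in the other.
Uniqueness of the law on the Besov space is derived from the Krein-\v Smulian theorem.

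The proof below needs none of these tools.
With $P_t$ the heat semi-group, we measure the smoothness of both the paths and the covariance by the differences
$D_t=(I-P_t)^m$. The covariance of $D_tZ$ is obtained by applying $D_t$ to each variable of $K$.
For the direct statement, we bound $D_tZ$ in $L^p$ and observe that $D_{2t}-D_t$ is a multiple of $P_tD_t$.
The factor $P_t$ turns the $L^p$ bound into a uniform one, and a geometric series finishes the argument.
For the converse, commutation moves both copies of $D_t$ onto the same variable, which doubles the smoothness.

The ingredients have classical sources.
The description of interpolation spaces by semi-group differences is due to Lions and Peetre \cite{LP}
(see also \cite{BB}, \cite[\S1.13]{Triebel}); we include its proof.
The factorization of $D_{2t}$ is the one behind Marchaud's inequality \cite[Chapter~2]{DL}.
Passing from high moments to uniform bounds is the idea of the proof of Kolmogorov's criterion by Sobolev embedding
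\cite{DPZ}, \cite{AL}, and Bailleul and Bernicot \cite{BaBe} use a heat semi-group Besov embedding in this way
for Gaussian noise.
Deducing a variance bound from almost sure regularity is the method of the converses in \cite{ASVY} and \cite{KOPP};
we do it by the standard comparison of a Gaussian variance with a median \cite[\S3.1]{LT}.
The measure-theoretic argument for the law is standard too \cite{Bogachev}.
Our contribution is to combine these into an elementary proof of the whole theorem.

Sections~\ref{sec:background} and \ref{sec:setting} describe the processes, the geometry and the Besov spaces.
The theorem is stated and proved in Section~\ref{sec:main}.
Section~\ref{sec:example} shows by an example that the converse fails without commutation.

\section{Gaussian processes: Preliminaries}\label{sec:background}

Let $M$ be a compact metric space carrying a Radon measure $\mu$ of full support.
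As in \cite{KOPP}, $(Z_x)_{x\in M}$ is a centered Gaussian process on a probability space $(\Omega,\mathcal A,P)$,
jointly measurable in $(x,\omega)$, with continuous covariance
$$
K(x,y):=\bE(Z_xZ_y).
$$
We write $Z$ for the path $x\mapsto Z_x$, and $K$ also for the integral operator on $L^2(M,\mu)$ with kernel $K(x,y)$.
A \emph{modification} of $Z$ is a process $\tilde Z$ with $P(\tilde Z_x=Z_x)=1$ for each $x$.
Since $\bE\int_M Z_x^2\,d\mu(x)<\infty$, almost every path lies in $L^2(M,\mu)$.

If $\tau$ is a finite signed Borel measure on $M$, then $\int_M Z_x\,d\tau(x)$ is a centered Gaussian variable:
by the uniform continuity of $K$, it is the limit in $L^2(P)$ of its Riemann sums.
For two such measures, Fubini's theorem gives
\begin{equation}\label{fubini}
\bE\Big(\int_M Z_x\,d\tau(x)\int_M Z_y\,d\tau'(y)\Big)=\int_M\int_M K(x,y)\,d\tau(x)\,d\tau'(y).
\end{equation}

\section{Besov spaces on metric spaces with Dirichlet structure}\label{sec:setting}

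\subsection{The Dirichlet structure}\label{subsec:dirichlet}

The setting is that of \cite[\S3.1]{KOPP}.
The space $M$ is compact and connected, and $A$ is the non-negative self-adjoint operator on $L^2(M,\mu)$ of a
local regular Dirichlet structure with square gradient $\Gamma$.
The semi-group $P_t=e^{-tA}$ is Markov and preserves constants.
The intrinsic distance $\rho(x,y)=\sup\{f(x)-f(y):\Gamma(f,f)\le1\}$ is assumed to be a metric inducing the topology of $M$.
Its balls are assumed to satisfy the scale-invariant Poincar\'e inequality and the doubling condition
$\mu(B(x,2r))\le 2^d\mu(B(x,r))$.

In this setting $P_t$ has a continuous symmetric kernel $p_t(x,y)\ge0$, and for $0<t\le1$
\begin{equation}\label{heat}
\int_M p_t(x,y)\,d\mu(y)=1,
\qquad
p_t(x,y)\le\frac{c\,\exp\{-\rho^2(x,y)/(c't)\}}{\sqrt{\mu(B(x,\sqrt t))\,\mu(B(y,\sqrt t))}};
\end{equation}
see \cite{Sturm}, \cite[\S1.2]{CKP}.

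\smallskip

\noindent
{\em Notation.}
We write $\|\cdot\|_p$ for the norm of $L^p(M,\mu)$, and $C(M)$ plays the role of $L^\infty$.
Constants $c,c'$ may change from line to line, but never depend on $t$, on points of $M$, or on the function $f$.
The symbol $\sim$ denotes equivalence up to such constants.
For an interval $J$ we put $L^q_*J:=L^q(J,dt/t)$.

\smallskip

We need only two consequences of \eqref{heat}.
Doubling and compactness give $\mu(B(x,r))\ge cr^d$ for $r\le1$, so that
$p_t(x,y)\le ct^{-d/2}\exp\{-\rho^2(x,y)/(c't)\}$.
In particular, as $t\to0$, the kernel tends to zero uniformly on each set $\{\rho(x,y)\ge\delta\}$, $\delta>0$. Hence
\begin{equation}\label{feller}
\|P_tf\|_\infty\le\|f\|_\infty
\quad\hbox{and}\quad
\lim_{t\to0}\|P_tf-f\|_\infty=0,
\qquad f\in C(M).
\end{equation}
Next, $P_t$ maps $L^p$ into $C(M)$ for $1\le p<\infty$, and Jensen's inequality gives
$|P_tf|^p\le P_t(|f|^p)\le ct^{-d/2}\|f\|_p^p$. Thus
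\begin{equation}\label{ultra}
\|P_tf\|_\infty\le ct^{-d/(2p)}\|f\|_p,\qquad 0<t\le1.
\end{equation}

\subsection{Besov spaces and differences of the semi-group}

For $s>0$ and $1\le q\le\infty$, the Besov space is defined in \cite[\S3.2]{KOPP} as the real interpolation space
$$
B^s_{\infty,q}:=\big(C(M),W^k_\infty\big)_{s/k,\,q},
\qquad
\|g\|_{W^k_\infty}:=\|g\|_\infty+\|A^{k/2}g\|_\infty .
$$
As usual, the choice of the integer $k>s$ only changes the norm to an equivalent one \cite{CKP}, \cite{Triebel}.
Taking $k=2m$, the definition reads
$$
\|f\|_{B^s_{\infty,q}}\sim\big\|t^{-s/2}\cK(t,f)\big\|_{L^q_*(0,\infty)},
\qquad
\cK(t,f):=\inf_{g}\big(\|f-g\|_\infty+t^m\|g\|_{W^{2m}_\infty}\big).
$$
The following lemma is classical \cite{LP}, \cite{BB}, \cite{Triebel}.

\begin{lemma}\label{lem:norm}
Let $m>s/2$ be an integer and $D_t:=(I-P_t)^m$. For $f\in C(M)$,
\begin{equation}\label{norm}
\|f\|_{B^s_{\infty,q}}\sim\|f\|_\infty+\big\|\,t^{-s/2}\|D_tf\|_\infty\big\|_{L^q_*(0,1)}.
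\end{equation}
\end{lemma}

\noindent
{\bf Proof.}
For $t\ge1$ we have $\cK(t,f)=\|f\|_\infty$, so it remains to consider $t<1$.
The average $V_t:=\int_0^1P_{tu}\,du$ is a contraction of $C(M)$ with $tAV_t=I-P_t$.
Hence $\|D_tg\|_\infty\le t^m\|A^mg\|_\infty$ for $g\in W^{2m}_\infty$.
Since also $\|D_t(f-g)\|_\infty\le2^m\|f-g\|_\infty$, we get $\|D_tf\|_\infty\le2^m\cK(t,f)$, which is one half of \eqref{norm}.

For the other half take $g:=\sum_{k=1}^m(-1)^{k+1}\binom mkV_{kt}^mf$. With $|u|:=u_1+\dots+u_m$,
$$
f-g=\int_{[0,1]^m}D_{t|u|}f\,du,
\qquad
t^mA^mg=\sum_{k=1}^m(-1)^{k+1}\binom mk k^{-m}D_{kt}f,
\qquad
\|g\|_\infty\le2^m\|f\|_\infty .
$$
So $\cK(t,f)\le2^mt^m\|f\|_\infty+\int\|D_{at}f\|_\infty\,d\nu(a)$ for a finite measure $\nu$ on $(0,m]$
that depends only on $m$. Multiply by $t^{-s/2}$ and take norms in $L^q_*(0,1)$.
The first term contributes $c\|f\|_\infty$, as $m>s/2$.
By Minkowski's inequality and the substitution $t\mapsto t/a$, the second contributes at most
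$c\big\|\,t^{-s/2}\|D_tf\|_\infty\big\|_{L^q_*(0,m)}$, and here the range $1\le t\le m$ accounts for at most $c\|f\|_\infty$.
\qed

\section{Main result}\label{sec:main}

From now on $Z$ is a process as in Section~\ref{sec:background}, indexed by a space $M$ as in \S\ref{subsec:dirichlet}.

\subsection{Covariance of the differences and commutation}

The value $D_tf(x)$ is the integral of $f$ against a signed measure of total variation at most $2^m$.
So $D_tZ(x)$ is a centered Gaussian variable; let $\sigma_t(x)$ be its standard deviation.
By \eqref{fubini},
\begin{equation}\label{cov}
\bE\big(D_tZ(x)\,D_tZ(y)\big)=D_t^{(1)}D_t^{(2)}K(x,y),
\end{equation}
where the superscript indicates the variable on which the operator acts.

\begin{definition}\label{def:commute}
The operators $K$ and $A$ commute if $K$ maps $D(A)$ into itself and $AKf=KAf$ for all $f\in D(A)$.
\end{definition}

If they commute and $f\in D(A)$, then $u\mapsto P_{t-u}KP_uf$ has zero derivative, whence $P_tK=KP_t$.
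These two operators have the continuous kernels $P_t^{(1)}K$ and $P_t^{(2)}K$, which therefore agree everywhere.
Consequently $D_t^{(1)}K=D_t^{(2)}K$, and \eqref{cov} becomes
\begin{equation}\label{cov-comm}
\bE\big(D_tZ(x)\,D_tZ(y)\big)=\big[(I-P_t)^{2m}K(x,\bullet)\big](y).
\end{equation}

\subsection{The theorem}

The following is Theorem~1 of \cite{KOPP}, except that there commutation is assumed in all three parts.

\begin{theorem}\label{MAIN}
$(a)$ Suppose that $\sup_{x\in M}\|K(x,\bullet)\|_{B^s_{\infty,\infty}}<\infty$ for some $s>0$.
Then $Z$ has a modification $\tilde Z$ such that, for every $0<\alpha<s/2$,
almost all paths of $\tilde Z$ belong to $B^\alpha_{\infty,1}$.

$(b)$ Under the same hypothesis, for every $0<\alpha<s/2$ there is exactly one Borel probability measure $Q_\alpha$ on
$B^\alpha_{\infty,1}$ under which the evaluations $\delta_x:f\mapsto f(x)$, $x\in M$,
form a centered Gaussian process with covariance $K$.

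$(c)$ Conversely, suppose that $K$ and $A$ commute and that, for some $\alpha>0$,
almost all paths of $Z$ belong to $B^\alpha_{\infty,\infty}$.
Then $\sup_{x\in M}\|K(x,\bullet)\|_{B^{2\alpha}_{\infty,\infty}}<\infty$.
\end{theorem}

\subsection{Proof of Parts (a) and (c)}

Throughout, $0<t\le1$. All suprema of random quantities are suprema of continuous functions,
so they can be taken over countable sets and are measurable.

\medskip

(a) Fix an integer $m>s/2$, and take $p\ge1$ so large that $\beta:=s/2-d/p>\alpha$.
By \eqref{cov} and Lemma~\ref{lem:norm},
\begin{equation}\label{var}
\sigma_t(x)^2\le2^m\sup_{z\in M}\|D_tK(z,\bullet)\|_\infty\le ct^{s/2}.
\end{equation}
Since $D_tZ(x)$ is Gaussian, $\bE|D_tZ(x)|^p=c\,\sigma_t(x)^p$.
Integrating over $M$ and using Jensen's inequality, we get $\bE\|D_tZ\|_p\le ct^{s/4}$.

Put $S_t:=I-D_t$. This is a linear combination of $P_t,P_{2t},\dots,P_{mt}$, so $S_tZ$ is continuous.
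From $I-P_{2t}=(I+P_t)(I-P_t)$ we obtain
$$
S_t-S_{2t}=\big[(I+P_t)^m-I\big]D_t=\sum_{k=1}^m\binom mkP_{(k-1)t}\,P_tD_t .
$$
Hence, by \eqref{feller} and \eqref{ultra},
\begin{equation}\label{step}
\bE\|S_tZ-S_{2t}Z\|_\infty\le ct^{-d/(2p)}\,\bE\|D_tZ\|_p\le ct^{\beta/2}.
\end{equation}

The right-hand side is summable over $t=2^{-j}$.
Thus, almost surely, $S_{2^{-j}}Z$ converges uniformly to a continuous function $\tilde Z$;
put $\tilde Z:=0$ on the exceptional event.
For each $x$, \eqref{var} says that $S_tZ(x)\to Z_x$ in $L^2(P)$, so $\tilde Z$ is a modification of $Z$.
In particular, \eqref{step} applies to $\tilde Z$.
By \eqref{feller}, $S_t\tilde Z\to\tilde Z$ uniformly as $t\to0$, and so
$$
\bE\|D_t\tilde Z\|_\infty=\bE\|\tilde Z-S_t\tilde Z\|_\infty
\le\sum_{j\ge1}\bE\|S_{2^{-j}t}\tilde Z-S_{2^{1-j}t}\tilde Z\|_\infty\le ct^{\beta/2}.
$$
As $\beta>\alpha$, it follows that $\bE\int_0^1t^{-\alpha/2}\|D_t\tilde Z\|_\infty\,\frac{dt}t<\infty$.
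By Lemma~\ref{lem:norm}, $\tilde Z\in B^\alpha_{\infty,1}$ almost surely.

\medskip

(c) Fix an integer $m>\alpha/2$.
By Lemma~\ref{lem:norm}, $N:=\sup_{0<t\le1}t^{-\alpha/2}\|D_tZ\|_\infty$ is almost surely finite.
Choose $R>0$ with $P(N\le R)\ge1/2$.
If $\sigma_t(x)>0$, the density of $D_tZ(x)$ is at most $1/(2\sigma_t(x))$, so
$$
\frac12\le P\big(|D_tZ(x)|\le Rt^{\alpha/2}\big)\le\frac{Rt^{\alpha/2}}{\sigma_t(x)}.
$$
Thus $\sigma_t(x)\le2Rt^{\alpha/2}$ for all $x$ and $t$. By \eqref{cov-comm} and the Cauchy-Schwarz inequality,
$$
\|(I-P_t)^{2m}K(x,\bullet)\|_\infty\le4R^2t^{\alpha},\qquad x\in M.
$$
Since $K$ is bounded, Lemma~\ref{lem:norm} with $2m$ and $2\alpha$ in place of $m$ and $s$ gives the claim.
\qed

\subsection{The Wiener measure. Proof of Part (b)}

Give $E:=B^\alpha_{\infty,1}$ the norm on the right of \eqref{norm}.
The map $f\mapsto\big(f,(t^{-\alpha/2}D_tf)_{0<t<1}\big)$ embeds $E$ isometrically in the separable space
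$C(M)\times L^1\big((0,1),dt/t;C(M)\big)$. Hence $E$ is separable.

Let $\cF$ be the sigma-algebra on $C(M)$ generated by the evaluations.
It is the Borel sigma-algebra of $C(M)$, because this space is separable and its norm is a supremum over countably many points.
For $g\in E$, the function $f\mapsto\|f-g\|_E\in[0,\infty]$ is lower semi-continuous on $C(M)$ by Fatou's lemma,
hence $\cF$-measurable.
So $\cF$ contains the balls of $E$ and, by separability, all open subsets of $E$.
As the evaluations are continuous on $E$, they generate exactly the Borel sigma-algebra of $E$.

It follows that $\tilde Z$, redefined as $0$ on the null event $\{\tilde Z\notin E\}$, is a measurable map from $\Omega$ to $E$.
Its law is the required measure $Q_\alpha$.
Two measures with the stated property have the same finite-dimensional distributions.
They agree on the algebra of cylinder sets, and hence on all Borel sets of $E$.
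\qed

\begin{remark}
The theorem also holds when paths are read as elements of $L^2(M,\mu)$, and then the choice of version is immaterial.
Indeed, by Fubini's theorem, any jointly measurable modification of $Z$
(such as the eigenfunction series used in \cite{KOPP}) almost surely equals $\tilde Z$ $\mu$-almost everywhere.
For $(c)$, suppose that almost every path agrees $\mu$-almost everywhere with a continuous function $Z'$.
Then $P_tZ\to Z'$ uniformly. On the other hand, with $h(y):=\|Z_y-Z_x\|_{L^2(P)}$, we have
$\|P_tZ(x)-Z_x\|_{L^2(P)}\le P_th(x)\to h(x)=0$.
So $Z'$ is a modification of $Z$, and $(c)$ can be applied to $Z'$.
\end{remark}

\section{An example on the circle}\label{sec:example}

Commutation was used only through \eqref{cov-comm}, and it cannot be removed from Part (c).
Take $M=\bR/2\pi\bZ$ and $Af=-f''$, so that $B^s_{\infty,\infty}=\Lip s$ for $0<s<1$.
Let $\xi$ be a standard normal variable and put
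$$
Z_x:=\xi\,|\sin x|^{1/4},\qquad K(x,y)=|\sin x|^{1/4}|\sin y|^{1/4}.
$$
Every path belongs to $B^{1/4}_{\infty,\infty}$, but $K(\pi/2,\bullet)=|\sin\bullet|^{1/4}$
does not belong to $B^{1/2}_{\infty,\infty}$.

\end{document}
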